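\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ox}{\overline{x}}
\newcommand{\os}{\overline{s}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\snk}{\mathsf{t}}
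\newcommand{\err}{\operatorname{err}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{High Accuracy Multi-Commodity Flow from Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Brand and Zhang \cite{BZ23} solve $k$-commodity flow on an $n$-vertex $m$-edge graph deterministically and to high accuracy in $\tO(k^{2.5}\sqrt m\,n^{\omega-1/2})$ time, for the known bounds on matrix multiplication. To find the edges whose variables have moved, their interior point method uses several layers of data structures built on dynamic expander decomposition.

We give an elementary proof of their theorem, with its full parameter trade-off, in which the only graph algorithm is Kruskal's. We cut the edges into groups that span $O(n^{1/3})$ vertices each and watch every group through its maximum spanning forests. A group is ignored until these forests show movement. The proof includes the analysis of the interior point method and assumes only standard facts on matrix multiplication. It also removes one term from the running time.
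\end{abstract}

\section{Introduction}

In a multi-commodity flow problem, $k$ flows share the edge capacities of one directed graph. In the \emph{maximum through-put} version, each commodity has a source and a sink, and the total value of the flows is to be maximized. In the \emph{minimum cost} version, each commodity has its own demands and edge costs, and the demands are to be met as cheaply as possible. An algorithm has \emph{high accuracy} if its running time is polylogarithmic in the inverse of the error.

The fastest such algorithms treat the problem as a linear program (LP). Kapoor and Vaidya \cite{KV96} obtained time $\tO(k^{2.5}\sqrt m\,n^2)$, and the solvers of \cite{CLS19,Bra20} give $\tO((km)^\omega)$ for the known bounds on the exponent $\omega$. On sparse graphs, two commodities are already as hard as general LPs \cite{Ita78,DKZ22}. For denser graphs, van den Brand and Zhang \cite{BZ23} improved both bounds. They reduce the search for large coordinates of a step to $O(k^2)$ instances of a single-commodity data structure \cite{BLN20}, which in turn needs deterministic dynamic expander decompositions \cite{SW19,CGL20}. These tools account for most of the length and depth of the complete proof, so it is natural to ask:
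\begin{center}
\emph{How much graph theory does this running time need?}
\end{center}
We show that one fact is enough: the path that replaces an edge in a maximum spanning forest contains no lighter edge.

\subsection{High Accuracy Results}

Fix any $0\le\mu\le1$ and write
\[
\Gamma:=n^{\omega-1/2}+n^{\omega(1,1,\mu)-\mu/2}+n^{1+\mu},
\]
where $\omega(1,1,\mu)$ is the exponent of multiplying an $n\times n$ matrix by an $n\times n^\mu$ matrix.

\begin{theorem}\label{thm:throughput}
Let $G=(V,E)$ have integer capacities $u\in[0,U]^E$ and source-sink pairs $(\src_i,\snk_i)$, $i=1,\dots,k$. A deterministic algorithm computes $\src_i$-$\snk_i$ flows $f_i\ge0$ with $\sum_if_i\le u$ and total value at least $\OPT-\epsilon$, in time
\[
\tO\big(k^{2.5}\sqrt m\;\Gamma\,\log(U/\epsilon)\big).
\]
\end{theorem}

\begin{theorem}\label{thm:mincost}
Consider a feasible instance on $G=(V,E)$ with incidence matrix $\mB$, integer capacities $u\in[0,U]^E$, integer costs $c_1,\dots,c_k\in[-C,C]^E$ and integer demands $d_1,\dots,d_k\in[-U,U]^V$. A deterministic algorithm computes $f_1,\dots,f_k\in\R^E_{\ge0}$ with
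\[
\sum_if_i\le u,\qquad \sum_ic_i^\top f_i\le\OPT+\epsilon,\qquad \sum_i\|\mB^\top f_i-d_i\|_1\le\epsilon
\]
in time $\tO\big(k^{2.5}\sqrt m\;\Gamma\,\log(CU/\epsilon)\big)$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{BZ23}, where $\Gamma$ has an additional summand $n\log(U/\epsilon)$ or $n\log(CU/\epsilon)$. With the values used there, $\omega\approx2.373$ and $\omega(1,1,0.31)=2$ \cite{LU18}, the choice $\mu=0.31$ gives $\Gamma=O(n^{\omega-1/2})$. With the recent bounds $\omega\le9/4$ \cite{Ope26} and $\omega(1,1,1/2)=2$ \cite{Uzn26}, the choice $\mu=1/2$ gives $\Gamma\le n^{7/4+o(1)}$. The proof uses none of these values.

\subsection{Techniques}

Like \cite{BZ23}, we run a robust interior point method (IPM) for about $\sqrt{km}$ steps. Each step has two tasks, and both must fit into $\tO(k^2\Gamma)$ amortized time.

\paragraph{Heavy Hitter}
The first task is to find the variables that have moved noticeably, without reading all $km$ of them. In \cite{BZ23} this takes time nearly linear in $n$ per step. Such speed is not needed, because for every $\mu$
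\begin{equation}\label{eq:slack}
n^{5/3}\le n^{2-\mu/2}+n^{1+\mu}\le\Gamma .
\end{equation}
As $m\le n^2$, it is enough to beat the trivial scan by a factor $n^{1/3}$. Spanning forests of small pieces of the graph do exactly that. They are static, and they replace both the heavy hitter data structure and the multi-scale vector maintenance built on top of it. The cost of a forest does not depend on the range of its weights, so we also need no bounds on the magnitude of the iterates.

\paragraph{Solving Linear Systems}
The second task is to solve a linear system of order $kn$. Here we follow earlier work: the capacity constraints are eliminated edge by edge \cite{KV96,BZ23}, and the inverse is maintained with the Woodbury identity \cite{CLS19,Bra20}.

\subsection{Related work}

\paragraph{Linear programs}
Lazy updates of the weights in an IPM go back to Karmarkar \cite{Kar84}. The hyperbolic cosine potential and the batching of updates come from \cite{CLS19,Bra20}. Section~\ref{sec:ipm} adapts the analysis and the dyadic update schedule of Lee and Vempala \cite{LV21}. Song \cite{Son26} recently gave faster randomized solvers for square and for tall sparse LPs. The multi-commodity LP has at least $m$ equality constraints, so applied to it these solvers take at least $m^\omega$ time. For faster flow algorithms at low accuracy, see \cite{CGS25}.

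\paragraph{Sparse certificates}
Bounding a Laplacian quadratic form by a maximum spanning tree is the idea behind Vaidya's preconditioners; see \cite{BGH06}. Splitting a graph into pieces and keeping a sparse certificate for each piece is the sparsification technique of \cite{EGIN97}. The passage from $k$ commodities to differences of pairs of potentials is from \cite{BZ23}. Our contribution is to combine these ideas into a test that is strong enough for the IPM. We know of no earlier proof of the two theorems that avoids expander decomposition.

\subsection{Organization}

Section~\ref{sec:overview} defines the LP and sketches the argument. Section~\ref{sec:ipm} analyzes the IPM, and Section~\ref{sec:vector} presents the forest test. Section~\ref{sec:algorithm} supplies the initial point and the linear algebra, and proves the two theorems.

\subsection{Preliminaries}

The notation $\tO$ hides factors polylogarithmic in $m$ and $k$. Products, quotients and scalar functions of vectors are taken entrywise. We assume $u\ge1$ and $n/2\le m\le n^2$. For a graph without parallel edges this holds after deleting edges of capacity zero and isolated vertices. We also assume $C,U\ge1$, $\epsilon\le1/2$ and $\src_i\ne\snk_i$.

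As in \cite{BZ23}, time counts operations on real numbers, including $\exp$, $\ln$ and square roots, and exponents of matrix multiplication carry the customary arbitrarily small slack. We use three facts about these exponents:
\begin{itemize}[nosep]
\item $2\le\omega\le5/2$ \cite{CW90};
\item a nonsingular $r\times r$ matrix can be inverted in time $O(r^\omega)$ \cite{BH74};
\item the rectangular exponent $\omega(\cdot,\cdot,\cdot)$ is symmetric in its arguments and convex \cite{LR83}.
\end{itemize}

\section{Technical Overview}\label{sec:overview}

\subsection{$k$-Commodity LP}

Add a root $\rho$ to $G$, together with \emph{root edges} $(\rho,v)$ and $(v,\rho)$ for all $v\in V$. Their capacities and costs are chosen in Section~\ref{sec:algorithm}. Call the enlarged edge set $\widehat E$. A \emph{coordinate} is a pair $a=(e,i)$ with $e\in\widehat E$ and $0\le i\le k$. The variable $x_{e,i}$ is the flow of commodity $i$ on $e$ if $i\ge1$, and the unused capacity of $e$ if $i=0$. There are $N:=(k+1)|\widehat E|=\Theta(km)$ coordinates. For $x\in\R^N$, we write $x_e$ and $x_F$ for the restrictions to the coordinates of an edge $e$ and of an edge set $F$.

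Let $D:=kn\le N$. A vector $y\in\R^D$ assigns a potential $y_{v,i}$ to each $v\in V$ and $1\le i\le k$. Set $y_{\rho,i}=0$ and $y_{v,0}=0$ for all $i$ and $v$, and define $\mA\in\R^{N\times D}$ by
\[
(\mA y)_{e,i}=y_{v',i}-y_{v,i}\qquad\text{for }e=(v,v').
\]
With $c_{e,0}=0$, the LP is
\begin{equation}\label{eq:lp}
\min c^\top x\quad\text{subject to}\quad \mA^\top x=d,\qquad \one^\top x_e=u_e\ \text{ for all }e\in\widehat E,\qquad x\ge0 .
\end{equation}
Let $\cK=\{\delta:\mA^\top\delta=0,\ \one^\top\delta_e=0\text{ for all }e\}$. Every vector $\mA y$ is orthogonal to $\cK$, and so is every vector that is constant on each edge. A pair $(x,s)$ is \emph{interior} if $x,s>0$, $x$ is feasible, and $s-c\perp\cK$. For such a pair and any feasible $x^*$,
\begin{equation}\label{eq:gap}
c^\top(x-x^*)=s^\top(x-x^*)\le s^\top x .
\end{equation}

\subsection{Robust IPM and Algebraic Techniques}

The IPM keeps $xs$ close to a scalar $t$ and drives $t$ toward zero. It computes its steps from approximations $\ox,\os$ of $x,s$. A step has relative Euclidean length $O(1)$, so within $T$ steps only $\tO(T^2)$ coordinates of $\ox,\os$ need to be refreshed.

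We cut time into phases of $T\approx n^{\mu/2}$ steps. The linear algebra writes down a $D\times D$ inverse once per phase and applies a correction of rank $\tO(T^2)$ in each step. So we may freely spend $k^2n^2$ time per phase and $k^2nT^2$ time per step on finding the coordinates to refresh.

\subsection{Spanning Forests}

Split the vertices into blocks of size $b\approx n^{1/3}$, and the edges into $O(n^2/b^2)$ groups according to the blocks of their endpoints. A group has up to $b^2$ edges, but a spanning forest of it has fewer than $2b$. Testing all forests therefore costs $n^2/b\approx n^{5/3}$ per pair of commodities.

Paths in such a forest have fewer than $2b$ edges. If some edge of a group moves by a constant, then the squared movement on its forests is $\Omega(1/b)$. We \emph{wake} the group when its forests show this much movement, and treat it explicitly for the rest of the phase. The squared movement of the whole graph in a phase is $O(T^2)$, so $\tO(bT^2)$ groups wake up. They contain $\tO(b^3T^2)=\tO(nT^2)$ edges, which we can afford to scan in every step.

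\section{Interior Point Method}\label{sec:ipm}

Let $L$ be the least integer with $2^L>1000\sqrt N$, and put
\[
\lambda=2\ln(12N),\qquad \alpha=\frac1{100\lambda}\le\frac1{400},\qquad \tau=\frac\alpha L,\qquad
\Phi(x,s,t)=\sum_a\cosh\Big(\lambda\ln\frac{x_as_a}t\Big).
\]
The \emph{level} $\ell(j)$ of a time $j\ge0$ is the largest $\ell\le L$ such that $2^\ell$ divides $j$. Given $\ox,\os>0$, define
\[
\err_a=\max\Big\{\Big|\ln\frac{x_a}{\ox_a}\Big|,\Big|\ln\frac{s_a}{\os_a}\Big|\Big\},\qquad
w=\frac\ox\os,\qquad
\mM_e=\operatorname{diag}(w_e)-\frac{w_ew_e^\top}{\|w_e\|_1}.
\]
Let $\mM$ be the block diagonal matrix with blocks $\mM_e$, and let $\mH=\mA^\top\mM\mA$. Algorithm~\ref{alg:center} reduces $\Phi$ for a fixed $t$. For each of its steps we write
\[
\xi=\delta_x/\ox,\qquad \zeta=\delta_s/\os,\qquad \nu=|\xi|+|\zeta|.
\]

\begin{algorithm}[ht]
\caption{$\textsc{Center}(x,s,t)$}\label{alg:center}
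$\ox\leftarrow x$, $\os\leftarrow s$\;
\For{$j=0,1,2,\dots$}{
\emph{Refresh} every coordinate $a$ with $\err_a>(L-\ell(j))\tau$: set $\ox_a\leftarrow x_a$, $\os_a\leftarrow s_a$\label{line:refresh}\;
$g\leftarrow\sinh(\lambda\ln(\ox\,\os/t))$\;
\lIf{$\|g\|_2^2\le N$}{\Return $(x,s)$}
$\beta\leftarrow\alpha/\|g\|_2$, \ $h\leftarrow\mH^{-1}\mA^\top\mM(\os g)$\;
$\delta_x\leftarrow\beta\,\mM(\mA h-\os g)$, \ $\delta_s\leftarrow-\beta\,\os g-\delta_x/w$\;
$x\leftarrow x+\delta_x$, \ $s\leftarrow s+\delta_s$\;
}
\end{algorithm}

\begin{theorem}\label{thm:center}
Let $(x,s)$ be interior with $\Phi(x,s,t)\le6N$. Then \textsc{Center} stops at a time $j<2^L$ and returns an interior pair with $\Phi\le2N$. Moreover:
\begin{enumerate}[label=(\alph*),nosep]
\item after line~\ref{line:refresh}, we have $\err_a\le\alpha$ and $t/2\le\ox_a\os_a\le2t$ for all $a$;
\item every step has $\|\nu\|_2\le4\alpha$;
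\item at a time of level $\ell$, at most $64L^24^\ell$ coordinates are refreshed.
\end{enumerate}
\end{theorem}

\subsection{Structure of the Step}

For $z\in\R^N$, direct expansion gives $\mM_e\one=0$ and
\begin{gather}
(\mM_ez_e)/w_e=z_e-\frac{w_e^\top z_e}{\|w_e\|_1}\,\one,\label{eq:mean}\\
\Big\|\frac{\mM_ez_e}{\sqrt{w_e}}\Big\|_2^2
=z_e^\top\mM_ez_e
=\sum_{0\le i<i'\le k}\frac{w_{e,i}w_{e,i'}}{\|w_e\|_1}(z_{e,i}-z_{e,i'})^2
\le\|\sqrt{w_e}\,z_e\|_2^2 .\label{eq:lagrange}
\end{gather}
The middle expression is the weighted variance of $z_e$ times $\|w_e\|_1$, and the sum is Lagrange's identity for it.

\begin{lemma}\label{lem:step}
$\mH$ is positive definite. Every step satisfies $\delta_x\in\cK$, $\delta_s\perp\cK$ and $\xi+\zeta=-\beta g$.
\end{lemma}

\begin{proof}
By \eqref{eq:lagrange}, $y^\top\mH y\ge0$, and equality forces $(\mA y)_{e,i}=(\mA y)_{e,0}=0$ for all $e,i$. On the edge $e=(\rho,v)$ this says $y_{v,i}=0$. So $\mH$ is positive definite.

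The choice of $h$ gives $\mA^\top\delta_x=0$, and $\mM_e\one=0$ gives $\one^\top(\delta_x)_e=0$. By \eqref{eq:mean}, $\delta_s$ equals $-\beta\mA h$ plus a vector that is constant on each edge, so $\delta_s\perp\cK$. Dividing the definition of $\delta_s$ by $\os$ gives the last claim.
\end{proof}

\subsection{Bounds on Progress and Refreshes}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Write $r=\ln(xs/t)$ and $\overline r=\ln(\ox\,\os/t)$. Assume inductively that $(x,s)$ is interior and $\Phi\le6N$. Then $e^{\lambda|r_a|}\le12N$, so $\|r\|_\infty\le1/2$. After line~\ref{line:refresh} we have $\err_a\le L\tau=\alpha$. Hence $\|\overline r-r\|_\infty\le2\alpha$ and $\|\overline r\|_\infty\le\ln2$, which is (a).

\paragraph{Step size}
By Lemma~\ref{lem:step}, $\sum_a\ox_a\os_a\xi_a\zeta_a=\delta_x^\top\delta_s=0$. Therefore
\[
\frac t2\big(\|\xi\|_2^2+\|\zeta\|_2^2\big)\le\sum_a\ox_a\os_a(\xi_a+\zeta_a)^2\le2t\alpha^2 .
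\]
So $\|\xi\|_2,\|\zeta\|_2\le2\alpha$, which gives (b). The new point satisfies $x'/x=1+\xi\,\ox/x$ with $e^{-\alpha}\le\ox/x\le e^\alpha$, and similarly for $s'$. Thus $(x',s')$ is interior. Since $|\ln(1+z)-z|\le z^2$ for $|z|\le1/2$, we get entrywise
\begin{equation}\label{eq:log}
|\ln(x'/x)-\xi|\le4\alpha|\xi|,\qquad|\ln(s'/s)-\zeta|\le4\alpha|\zeta| .
\end{equation}
Consequently $r'-r=-\beta g+\eta$ with $\|\eta\|_2\le16\alpha^2\le\alpha/10$.

\paragraph{Progress}
By the mean value theorem, $\Phi$ changes by $\lambda\langle\sinh(\lambda\widetilde r),r'-r\rangle$ for some $\widetilde r$ between $r$ and $r'$. Here $\lambda\|\widetilde r-\overline r\|_\infty\le4\lambda\alpha=0.04$. The addition formula gives $|\sinh(p+q)-\sinh p|\le(e^{|q|}-1)\cosh p$. Also $\cosh^2(\lambda\overline r_a)=1+g_a^2$, and a step is taken only if $\|g\|_2^2>N$. Hence
\[
\|\sinh(\lambda\widetilde r)-g\|_2\le0.05\sqrt{N+\|g\|_2^2}\le0.1\|g\|_2 .
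\]
The change of $\Phi$ is thus at most $\lambda\alpha\|g\|_2(-1+0.1+0.1\cdot1.1)\le-\sqrt N/200$. This completes the induction. As $\Phi\ge N$, there are at most $1000\sqrt N<2^L$ steps. When the algorithm stops, Cauchy--Schwarz gives
\[
\Phi\le e^{2\lambda\alpha}\sum_a\sqrt{1+g_a^2}\le e^{0.02}\sqrt2\,N\le2N .
\]

\paragraph{Number of refreshes}
Nothing is refreshed at time $0$. Let $j>0$ have level $\ell$. The time $j-2^\ell$ has a larger level, so after its refreshes $\err_a\le(L-\ell-1)\tau$ for all $a$. By \eqref{eq:log}, a step increases $\err_a$ by at most $2\nu_a$, and a refresh never increases it. So if $a$ is refreshed at time $j$, then the sum of the last $2^\ell$ vectors $\nu$ exceeds $\tau/2$ at $a$. By (b) this sum has norm at most $4\alpha2^\ell$. It has at most $(8\alpha2^\ell/\tau)^2=64L^24^\ell$ such entries, which is (c).
\end{proof}

\section{Vector Maintenance}\label{sec:vector}

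This section shows how to run \textsc{Center}, with exactly the same iterates, while leaving most of $x$ and $s$ implicit.

\begin{theorem}\label{thm:vector}
Suppose that $h$ is supplied in every step. Then all other work in a call to \textsc{Center} can be done in time $\tO(\sqrt N\,k^2(n^{2-\mu/2}+n^{1+\mu}))$.
\end{theorem}

Let $T$ be the power of two with $n^{\mu/2}\le T<2n^{\mu/2}$, so $T\le2^L$. A \emph{phase} starts at every time divisible by $T$. Let $b=\lceil n^{1/3}\rceil$, and split $V\cup\{\rho\}$ into $O(n/b)$ blocks of at most $b$ vertices. For each ordered pair of blocks, cut the edges from the first block to the second into \emph{groups} of $b^2$ edges, the last of which may be smaller. There are $O(n^2/b^2)$ groups, and each touches at most $2b$ vertices.

For an edge set $F$ define the seminorm $\|z\|_{\mM,F}=(\sum_{e\in F}z_e^\top\mM_ez_e)^{1/2}$. We need two lemmas, which are proved in Section~\ref{sec:norms}. The first provides a cheap certificate for a group.

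\begin{lemma}\label{lem:forest}
Given a group $F$ and weights $w_F$, we can build in time $\tO(k^2|F|)$ a quadratic form $Q_F$ on $\R^D$ that can be evaluated in time $O(k^2b)$ and satisfies, for all $y$,
\[
\frac1{2b}\max_{e\in F}\|\mA y\|_{\mM,\{e\}}^2\le Q_F(y)\le\|\mA y\|_{\mM,F}^2 .
\]
\end{lemma}

Consider a phase that starts at time $j_0$ with iterates $x^0,s^0$, and build the forms $Q_F$ after the refreshes of time $j_0$. At a time $j$ with $j_0<j\le j_0+T$, let
\[
y=\sum\beta h,\qquad\sigma=\sum\beta,\qquad\nu^\Sigma=\sum\nu,
\]
where the sums range over the steps $j_0,\dots,j-1$. Call a group \emph{untouched} if none of its coordinates has been refreshed after time $j_0$ so far. On such a group $\ox,\os,g$ and $\mM$ have been constant, so adding up the steps gives
\begin{equation}\label{eq:implicit}
\Delta_x:=\frac{x-x^0}\ox=\frac{\mM(\mA y-\sigma\os g)}\ox,\qquad
\Delta_s:=\frac{s-s^0}\os=-\sigma g-\Delta_x .
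\end{equation}
Each $\mM_e$ is diagonal plus rank one, so \eqref{eq:implicit} recovers $x_e$ and $s_e$ in time $O(k)$. Our test quantity is
\[
\theta_F=\sqrt{Q_F(y)/t}+\sigma\|g_F\|_2 .
\]
The second lemma says that the test misses no large movement, and that a large value of the test is always paid for by true movement.

\begin{lemma}\label{lem:test}
Every untouched group $F$ satisfies
\[
\max\{\|(\Delta_x)_F\|_\infty,\|(\Delta_s)_F\|_\infty\}\le3\sqrt b\,\theta_F
\qquad\text{and}\qquad\theta_F\le4\|\nu^\Sigma_F\|_2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Each group is either \emph{asleep} or \emph{awake}. We keep $x,s$ explicitly on the awake groups only, and proceed as follows.
\begin{enumerate}
\item At the start of a phase, recover $x,s$ on all sleeping groups by \eqref{eq:implicit}, and run line~\ref{line:refresh} on all coordinates. Store $x^0,s^0$, compute every $Q_F$ and $\|g_F\|_2$, set $y=0$ and $\sigma=0$, and put all groups to sleep.
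\item At any other time, wake every sleeping group with $\theta_F>\tau/(6\sqrt b)$ and recover its $x,s$ by \eqref{eq:implicit}. Then run line~\ref{line:refresh} on the awake groups.
\item To take a step, update $y$ and $\sigma$, and add $\delta_x,\delta_s$ on the awake groups.
\end{enumerate}
Each refresh updates $w$, $g$ and $\|g\|_2$ in constant time. At termination we recover all of $x,s$.

\paragraph{Correctness}
We show by induction on time that Algorithm~\ref{alg:center} refreshes no coordinate of a sleeping group inside a phase. Then sleeping groups are untouched and the simulation is exact.

Let $F$ remain asleep at a time $j$ with $j_0<j<j_0+T$. By Lemma~\ref{lem:test}, $|\Delta_x|,|\Delta_s|\le\tau/2$ on $F$. Since $x/x^0=1+\Delta_x\ox/x^0$ and $\ox/x^0\le e^\alpha$, we get $|\ln(x/x^0)|\le\tau$ on $F$, and likewise for $s$. As $T$ divides $j_0$ but not $j$, we have $\ell(j)<\ell(j_0)$. So every coordinate $a$ of $F$ satisfies
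\[
\err_a\le(L-\ell(j_0))\tau+\tau\le(L-\ell(j))\tau ,
\]
and is not refreshed.

\paragraph{Complexity}
There are $O(\sqrt N/T)$ phases, and starting one costs $\tO(k^2m)=\tO(k^2n^2)$. This contributes $\tO(\sqrt N\,k^2n^{2-\mu/2})$, which also covers the final recovery. Updating $y$ and testing all groups costs $O((n^2/b^2)\cdot k^2b)=O(k^2n^{5/3})$ per step, which is within the bound by \eqref{eq:slack}.

It remains to count awake groups. The vector $\nu^\Sigma$ only grows during a phase, and $\|\nu^\Sigma\|_2\le4\alpha T=4L\tau T$ by Theorem~\ref{thm:center}(b). A group that has woken up satisfies $\|\nu^\Sigma_F\|_2>\tau/(24\sqrt b)$ by Lemma~\ref{lem:test}. The groups are disjoint, so at most $(96LT)^2b$ of them wake up in a phase. They contain $\tO(b^3T^2)=\tO(n^{1+\mu})$ edges, and each of these costs $O(k)$ per step.
\end{proof}

\subsection{Norm Bounds}\label{sec:norms}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
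Fix a pair $0\le i<i'\le k$. Give each edge $e\in F$ the weight $\kappa_e=w_{e,i}w_{e,i'}/\|w_e\|_1$, and compute a maximum weight spanning forest $F^{ii'}$ of $F$, ignoring directions. Put $\pi_v=y_{v,i}-y_{v,i'}$, and for $e=(v,v')$ let
\[
\mathcal E^{ii'}_e=\kappa_e(\pi_{v'}-\pi_v)^2 .
\]
By \eqref{eq:lagrange}, $\|\mA y\|_{\mM,\{e\}}^2=\sum_{i<i'}\mathcal E^{ii'}_e$. Define
\[
Q_F(y)=\sum_{i<i'}\ \sum_{e\in F^{ii'}}\mathcal E^{ii'}_e .
\]
The time bounds and the upper bound on $Q_F$ are immediate. For the lower bound, take any $e\in F$. Its endpoints are joined in $F^{ii'}$ by a path with fewer than $2b$ edges, each of weight at least $\kappa_e$. Cauchy--Schwarz along this path gives $\mathcal E^{ii'}_e\le2b\sum_{e'\in F^{ii'}}\mathcal E^{ii'}_{e'}$. Now sum over all pairs $i<i'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
For every $F'\subseteq F$, equations \eqref{eq:lagrange} and \eqref{eq:implicit} and Theorem~\ref{thm:center}(a) give
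\[
\big\|(\sqrt{\ox\,\os}\,\Delta_x)_{F'}\big\|_2=\|\mA y-\sigma\os g\|_{\mM,F'},\qquad
\|\os g\|_{\mM,F'}\le\sqrt{2t}\,\|g_F\|_2 .
\]
First take $F'=\{e\}$. The triangle inequality and Lemma~\ref{lem:forest} yield
\[
\sqrt{t/2}\,\|(\Delta_x)_e\|_2\le\sqrt{2b\,Q_F(y)}+\sqrt{2t}\,\sigma\|g_F\|_2 ,
\]
so $\|(\Delta_x)_e\|_2\le2\sqrt b\,\theta_F$. Since $\Delta_s=-\sigma g-\Delta_x$, also $\|(\Delta_s)_e\|_2\le3\sqrt b\,\theta_F$.

Now take $F'=F$. On $F$ we have $\Delta_x=\sum\xi$ and $\Delta_s=\sum\zeta$, so $|\Delta_x|+|\Delta_s|\le\nu^\Sigma$. Hence both $\|(\Delta_x)_F\|_2$ and $\sigma\|g_F\|_2$ are at most $\|\nu^\Sigma_F\|_2$, and
\[
\sqrt{Q_F(y)}\le\|\mA y\|_{\mM,F}\le\sqrt{2t}\,\big(\|(\Delta_x)_F\|_2+\sigma\|g_F\|_2\big)\le2\sqrt{2t}\,\|\nu^\Sigma_F\|_2 .
\]
Thus $\theta_F\le(2\sqrt2+1)\|\nu^\Sigma_F\|_2\le4\|\nu^\Sigma_F\|_2$.
\end{proof}

\section{Multi-Commodity Flow Algorithm}\label{sec:algorithm}

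\subsection{Initial Point}

Give every root edge the capacity $\widehat u=8\lambda k(k+1)mU$. Let $Z\ge1$ be a bound on $\|c\|_\infty$, including the root edges.

\begin{lemma}\label{lem:init}
In time $O(N)$ we can find an interior pair with $\Phi(x,s,t_0)\le2N$ for $t_0=4\lambda Z\widehat u$.
\end{lemma}

\begin{proof}
Start from $x_{e,i}=u_e/(k+1)$, and let $\gamma=d-\mA^\top x$. The two root edges at a vertex cancel, so $\|\gamma\|_\infty\le2mU$. On each edge $e=(\rho,v)$, add $\gamma_{v,i}$ to $x_{e,i}$ for $i\ge1$, and subtract $\sum_i\gamma_{v,i}$ from $x_{e,0}$. Now $x$ satisfies all equations of \eqref{eq:lp}. Set $s_{e,i}=c_{e,i}+(k+1)t_0/u_e$, so that $s-c\perp\cK$.

By the choice of $\widehat u$ and $t_0$, the values $x_{e,i}$ and $s_{e,i}$ are within a factor $1\pm\frac1{4\lambda}$ of $u_e/(k+1)$ and $(k+1)t_0/u_e$ respectively. So they are positive, $|\ln(xs/t_0)|\le1/\lambda$, and $\Phi\le N\cosh1\le2N$.
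\end{proof}

\subsection{Implementing the IPM}

\begin{theorem}\label{thm:lp}
A feasible point $x>0$ of \eqref{eq:lp} whose cost is within $\epsilon$ of the optimum can be computed deterministically in time $\tO(k^{2.5}\sqrt m\,\Gamma\log(ZU/\epsilon))$.
\end{theorem}

The one missing ingredient is the computation of $h$.

\begin{lemma}\label{lem:inverse}
Given the refreshes as they occur, the vectors $h$ of one call to \textsc{Center} can be computed in total time $\tO(\sqrt N\,k^2\Gamma)$.
\end{lemma}

\begin{proof}
At most $2^{L-\ell}$ times have level $\ell$. So it suffices to spend $\tO(2^\ell k^2\Gamma)$ at each time of level $\ell$.

Let $z=\mA^\top\mM(\os g)$. A refresh on an edge $e$ changes one diagonal entry and the outer product in $\mM_e$, and the rows of $\mA$ that belong to $e$ involve at most $2k$ columns. So it changes at most $2k$ entries of $z$, and adds to $\mH$ three outer products of vectors with at most $2k$ nonzeros. All of these are computed in time $O(k)$. A batch of refreshes thus adds $\mU\mV^\top$ to $\mH$, where $\mU$ and $\mV$ have three sparse columns per refresh. Both $\mH$ and $\mH+\mU\mV^\top$ are positive definite, so the Woodbury identity applies:
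\begin{equation}\label{eq:woodbury}
(\mH+\mU\mV^\top)^{-1}=\mH^{-1}-\Big[\mH^{-1}\mU\,(\mI+\mV^\top\mH^{-1}\mU)^{-1}\Big]\Big[\mH^{-1}\mV\Big]^\top .
\end{equation}
We store $\mH^{-1}=\mK-\mP\mR^\top$, where $\mK$ is the inverse at the start of the current phase. We also store $z$ and $\mK z$.

\paragraph{Inside a phase}
Here $2^\ell<T$. We apply \eqref{eq:woodbury} by appending the two bracketed matrices to $\mP$ and $\mR$. By Theorem~\ref{thm:center}(c), they have at most $r=\tO(4^\ell)$ columns. Level $\ell$ occurs at most $T/2^\ell$ times in the phase, so $\mP$ and $\mR$ never have more than $q=\tO(T^2)$ columns, where $r\le q=\tO(D)$.

We compute $\mH^{-1}\mU=\mK\mU-\mP(\mR^\top\mU)$, and $\mH^{-1}\mV$ in the same way. The products with the sparse matrices $\mU,\mV$, and the update of $\mK z$, cost $\tO(kDr)$. The dense operations cost $\tO(Dq\,r^{\omega-2})$, by cutting the matrices into $r\times r$ blocks. Finally, $h=\mK z-\mP(\mR^\top z)$ costs $O(Dq)$. Since $r^{\omega-2}\le\sqrt r=\tO(2^\ell)$, the total is $\tO(2^\ell k^2nT^2)=\tO(2^\ell k^2\Gamma)$.

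\paragraph{Start of a phase}
Here $2^\ell\ge T$, so $\tO(4^\ell)$ refreshes have occurred since $\mK$ was computed. If $4^\ell<D$, we apply \eqref{eq:woodbury} to $\mK$ with all of them at once. Otherwise we form $\mH$ in time $O(k^2n^2)$ and invert it; this case includes time $0$. We then empty $\mP,\mR$ and recompute $z$ and $\mK z$ in time $O(k^2n^2)$. With $r=\min\{4^\ell,D\}$, the cost is that of $\tO(1)$ matrix products with dimensions $D,D,r$ and one inversion of order $\tO(r)$.

If $4^\ell\le n$, then $r=4^\ell=n^\chi$ with $\mu\le\chi\le1$, and the cost is $\tO(2^\ell k^2n^{\omega(1,1,\chi)-\chi/2})$. The exponent is convex in $\chi$, so it is largest at $\chi=\mu$ or $\chi=1$, and the cost is $\tO(2^\ell k^2\Gamma)$.

If $4^\ell>n$, then $n\le r\le4^\ell$, and cutting into $r\times r$ blocks gives the cost $\tO(D^2r^{\omega-2})$. As $\omega\le5/2$, we have $r^{\omega-2}=\sqrt r\cdot r^{\omega-5/2}\le2^\ell n^{\omega-5/2}$. So the cost is $\tO(2^\ell k^2n^{\omega-1/2})$.
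\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Start from Lemma~\ref{lem:init} with $t=t_0$. While $t>\epsilon/(2N)$, replace $t$ by $e^{-1/\lambda}t$ and call \textsc{Center}. Changing $t$ raises $\Phi$ from at most $2N$ to at most $2eN\le6N$, and Theorem~\ref{thm:center} brings it back to at most $2N$. At the end $xs\le2t$ entrywise, so $x^\top s\le\epsilon$, and \eqref{eq:gap} bounds the error.

There are $\tO(\log(ZU/\epsilon))$ calls. By Theorem~\ref{thm:vector}, Lemma~\ref{lem:inverse} and \eqref{eq:slack}, each takes time $\tO(\sqrt N\,k^2\Gamma)=\tO(k^{2.5}\sqrt m\,\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mincost} and~\ref{thm:throughput}]
We begin with the minimum cost version. Give each root edge the cost $Z=3mCU/\epsilon$ for every commodity. Compute $x$ by Theorem~\ref{thm:lp}, and let $f_i$ be the flow of commodity $i$ on $E$. Let $X$ be the total flow on root edges. A feasible flow in $G$ is feasible for \eqref{eq:lp} without using root edges, so
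\[
\sum_ic_i^\top f_i+ZX\le\OPT+\epsilon .
\]
This gives the cost bound. Both $\OPT$ and $\sum_ic_i^\top f_i$ are at most $mCU$ in absolute value, so $ZX\le3mCU$. Hence $\sum_i\|\mB^\top f_i-d_i\|_1\le X\le\epsilon$.

\paragraph{Throughput version}
Set $d=0$. For commodity $i$, give cost $-1$ to $(\rho,\src_i)$, cost $+1$ to each $(v,\rho)$ with $v\ne\snk_i$, and cost $0$ to all other edges. An optimal solution in $G$ has value at most $mU\le\widehat u$, so it closes up through the root to a feasible point of cost $-\OPT$. Theorem~\ref{thm:lp} therefore returns $x>0$ of cost at most $-\OPT+\epsilon$. It suffices to extract from each commodity an $\src_i$-$\snk_i$ flow whose value is at least minus the cost of that commodity.

Fix a commodity and drop the index $i$, so that $x$ is a positive circulation on $\widehat E$. Let $\phi_v$ be the flow through $v$. We keep the part of $x$ that enters at $\src$ and leaves at $\snk$ when flow mixes proportionally at every vertex. Formally, solve the two systems
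\[
\phi_vp_v=[v=\src]\,x_{\rho\src}+\sum_{e=(v',v)\in E}x_ep_{v'},\qquad
\phi_vq_v=[v=\snk]\,x_{\snk\rho}+\sum_{e=(v,v')\in E}x_eq_{v'}\qquad(v\in V),
\]
where $[\cdot]$ is the indicator. After division by $\phi_v$, each has the form $p=\mS p+p^0$ with $\mS\ge0$, $p^0\ge0$ and $\mS\one+p^0\le\one$. The row sums of $\mS$ are below $1$, because all root edges carry flow. So $p\mapsto\mS p+p^0$ is a contraction of $[0,1]^V$, and the solution is unique and lies in $[0,1]^V$. Solving the systems of all commodities takes time $O(kn^\omega)=O(k\sqrt m\,\Gamma)$.

For $e=(v,v')\in E$ set $f_e=p_vx_eq_{v'}$, so that $0\le f_e\le x_e$. The net outflow of $f$ at $v$ is
\[
p_v\big(\phi_vq_v-[v=\snk]\,x_{\snk\rho}\big)-q_v\big(\phi_vp_v-[v=\src]\,x_{\rho\src}\big)
=[v=\src]\,x_{\rho\src}q_\src-[v=\snk]\,x_{\snk\rho}p_\snk .
\]
So $f$ is an $\src$-$\snk$ flow of value $x_{\rho\src}q_\src$. Summing the second system over $v$ gives $\sum_vx_{\rho v}q_v=x_{\snk\rho}$. Using $q\le1$ and then conservation at $\rho$,
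\[
x_{\rho\src}q_\src\ \ge\ x_{\snk\rho}-\sum_{v\ne\src}x_{\rho v}\ =\ x_{\rho\src}-\sum_{v\ne\snk}x_{v\rho}.
\]
The right-hand side is minus the cost of this commodity, as required.
\end{proof}

\end{document}
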